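\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\half}{\frac12}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}[1]{{\mathcal L}^1_t{\mathcal L}^{#1}_x}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Def}{Definition}[section]

\begin{document}
\title[Yang-Mills in Lorenz gauge: a short proof]{A short proof of low regularity local well-posedness for the Yang-Mills equation in Lorenz gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Pecher, the Yang-Mills equation on $\R^{1+n}$ in Lorenz gauge can be solved locally for potentials in $H^s$ with curvature in $H^r$, down to $(s,r)=(\frac34+,-\frac18+)$ for $n=3$ and $(s,r)=(\frac n2-\frac78+,\frac n2-\frac74+)$ for $n\ge4$. We give a short self-contained proof, for the full range of exponents and in the same solution spaces. It rests on the linear Strichartz estimate on frequency cubes due to Klainerman-Tataru. The bilinear estimates of Foschi-Klainerman and Lee-Vargas and the atlas of products for wave-Sobolev spaces are not needed.
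\end{abstract}
\maketitle

\section{Introduction}

Let $\mathfrak g$ be the Lie algebra of a compact matrix group, such as $so(N)$ or $su(N)$, and let $n\ge3$. A potential $A_\alpha:\R^{1+n}\to\mathfrak g$ has the covariant derivative $D_\alpha=\partial_\alpha+[A_\alpha,\cdot\,]$ and the curvature
$$F[A]_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha+[A_\alpha,A_\beta]\,.$$
We raise indices with $\mathrm{diag}(-1,1,\dots,1)$ and sum over repeated ones, from $0$ to $n$ if they are Greek and from $1$ to $n$ if they are Latin. The Yang-Mills system in Lorenz gauge reads
\begin{equation}\label{YM}
D^\alpha F_{\alpha\beta}=0\,,\qquad F=F[A]\,,\qquad \partial^\alpha A_\alpha=0\,.
\end{equation}

For $n=3$, finite energy solutions of the Yang-Mills equation go back to Klainerman and Machedon \cite{KM}, and Tao \cite{T} reached $H^s$, $s>\frac34$, for small data in temporal gauge. The null structure in Lorenz gauge was found by Selberg and Tesfahun \cite{ST}. Tesfahun \cite{Te} refined it and went below the energy norm. For $n\ge4$, model equations were solved almost down to the scaling exponent $\frac n2-1$ by Klainerman-Tataru \cite{KT} and Klainerman-Selberg \cite{KS}. Pecher \cite{P} combined these lines of work and obtained Theorem \ref{Thm} below. The later papers \cite{P1} and \cite{H} treat other classes of data for $n=3$, and we know of no second proof of this theorem.

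The proof in \cite{P} consists of seventeen multilinear estimates, verified once for $n=3$ and once for $n\ge4$. It draws on the atlas \cite{AFS} and on the bilinear estimates of \cite{FK}, \cite{KT} and \cite{LV}, the last of which belong to bilinear restriction theory. We replace all this by one linear Strichartz estimate, whose short proof is included, and three observations.

1. All quadratic terms but one have symbols which vanish on parallel null vectors. A single dyadic estimate (Lemma \ref{block}) handles them in every dimension. One interaction is left over for $n\ge4$, and it is the one controlled by the auxiliary norm of \cite{KS}.

2. The quadratic term without null structure, for which \cite{P} invokes \cite{LV}, is bounded by H\"older's inequality on frequency cubes.

3. The Strichartz norms on cubes are stable under multiplication. In these norms $[A,A]$ is as good as $F$, so that only one of the six cubic and quartic estimates remains.

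The reformulated system is taken from \cite{ST}, \cite{Te}, \cite{P}, and the solution spaces from \cite{KS}, \cite{P}. Lemma \ref{calL}, its use for low-high interactions, and Proposition \ref{lin} are adapted from \cite{KS} (see also \cite{S}). Null forms were estimated by angles between half waves in \cite{AFS1} and \cite{ST}, and the reduction to dyadic blocks is as in \cite{T1} and \cite{AFS}. No estimate from these papers is used without proof.

Chapter 2 states the results. Chapter 3 contains the linear theory. In chapter 4 we write down the system and reduce the theorem to six estimates. Those for null forms are proved in chapter 5 and the others in chapter 6. The appendix is needed only for Corollary \ref{Cor}.

\section{Main results}

Let $\Box=\partial^\alpha\partial_\alpha$. Smooth solutions of (\ref{YM}) satisfy (see \cite[section 3]{ST})
\begin{align}
\label{eqA}
\Box A_\beta&=-2[A^\alpha,\partial_\alpha A_\beta]+[A^\alpha,\partial_\beta A_\alpha]-[A^\alpha,[A_\alpha,A_\beta]]\,,\\
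\nonumber
\Box F_{\beta\gamma}&=-2[A^\alpha,\partial_\alpha F_{\beta\gamma}]+2[\partial_\gamma A^\alpha,\partial_\alpha A_\beta]-2[\partial_\beta A^\alpha,\partial_\alpha A_\gamma]\\
\label{eqF}
&\quad+2[\partial^\alpha A_\beta,\partial_\alpha A_\gamma]+2[\partial_\beta A^\alpha,\partial_\gamma A_\alpha]-[A^\alpha,[A_\alpha,F_{\beta\gamma}]]\\
\nonumber
&\quad+2[F_{\alpha\beta},[A^\alpha,A_\gamma]]-2[F_{\alpha\gamma},[A^\alpha,A_\beta]]-2[[A^\alpha,A_\beta],[A_\alpha,A_\gamma]]\,.
\end{align}
Their data
\begin{equation}\label{data}
(A,\partial_tA)(0)=(a,\dot a)\,,\qquad(F,\partial_tF)(0)=(f,\dot f)
\end{equation}
obey the compatibility conditions
\begin{equation}\label{comp}
\begin{aligned}
f_{ij}&=\partial_ia_j-\partial_ja_i+[a_i,a_j]\,,&
\dot f_{ij}&=\partial_i\dot a_j-\partial_j\dot a_i+[\dot a_i,a_j]+[a_i,\dot a_j]\,,\\
f_{0i}&=\dot a_i-\partial_ia_0+[a_0,a_i]\,,&
\dot f_{0i}&=\partial^jf_{ji}+[a^\alpha,f_{\alpha i}]\,,\\
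\dot a_0&=\partial^ia_i\,,&0&=\partial^if_{0i}+[a^i,f_{0i}]\,.
\end{aligned}
\end{equation}
As in \cite{Te} and \cite{P}, one rewrites the quadratic terms of (\ref{eqA}), (\ref{eqF}) by means of $\partial^\alpha A_\alpha=0$ and $F=F[A]$, and then regards $A$ and $F$ as independent unknowns. This gives the system (\ref{AF}) of chapter 4.

\begin{theorem}\label{Thm}
Let $r<s<r+1$ and $2s-r>\frac n2$. Suppose in addition that
\begin{align*}
&s>\tfrac34\,,&&r>-\tfrac18\,,&&2r-s>-1\,,&&3s-2r>\tfrac74&&\text{if }n=3\,,\\
&s>\tfrac n2-\tfrac78\,,&&r>\tfrac n2-\tfrac74\,,&&3r-2s>\tfrac{n-7}2\,,&&3s-2r>\tfrac{n+1}2&&\text{if }n\ge4\,.
\end{align*}
Then for all $(a,\dot a)\in H^s\times H^{s-1}$ and $(f,\dot f)\in H^r\times H^{r-1}$ there is $T>0$, depending only on a bound for the norms of the data, such that (\ref{AF}), (\ref{data}) has exactly one solution $(A,F)\in F^s_T\times G^r_T$ (see Definition \ref{spaces}). It depends smoothly on the data, and
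$$A\in C^0([0,T],H^s)\cap C^1([0,T],H^{s-1})\,,\quad F\in C^0([0,T],H^r)\cap C^1([0,T],H^{r-1})\,.$$
\end{theorem}

\noindent{\bf Remarks:} 1. This is \cite[Theorem 2.1]{P}. The further condition $2r-s>-\frac34$ imposed there for $n=4$ is automatic, because for $n\ge4$
\begin{equation}\label{auto}
2r-s>r-1>\tfrac n2-\tfrac{11}4\,.
\end{equation}
2. The statement in \cite{P} refers to (\ref{eqA}), (\ref{eqF}), but the system solved there is the rewritten one. The distinction matters only for data violating (\ref{comp}), and for these we claim nothing about the unmodified equations. Some rewriting is indeed necessary. Let $u=e^{it|\nabla|}(e^{i\lambda x_1}\psi)$ with a real Schwartz function $\psi\ne0$, and take $A_0=\lambda^{-s}(\mathrm{Re}\,u)X$, $A_j=0$, $F_{12}=\lambda^{-r}(\mathrm{Im}\,u)Y$ with $[X,Y]\neq0$. These free waves have bounded data. Yet $[A^\alpha,\partial_\alpha F_{12}]$ has size $\lambda^{1-s-r}$ as a distribution, and $s+r<1$ is allowed for $n=3$.

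\begin{Cor}\label{Cor}
If moreover $(a,\dot a)\in H^{r+1}\times H^r$ and (\ref{comp}) holds, then the solution of Theorem \ref{Thm} solves the Yang-Mills system (\ref{YM}).
\end{Cor}
\begin{proof}
Let first the data be in $H^\infty$. Their spatial translates form a smooth family in the data space, so smooth dependence shows that $(A,\partial_tA)$ is bounded in every $H^m$ on $[0,T]$. Let $A'$ be the classical $H^\infty$ solution of (\ref{eqA}), with lifespan $T^*$, and put $w=\partial^\alpha A'_\alpha$. Equation (\ref{eqA}) says $D^\alpha F[A']_{\alpha\beta}=-D_\beta w$, where $D$ belongs to $A'$. Hence $D^\beta D_\beta w=0$, and $w$ has zero data by (\ref{comp}). So $w=0$, and $(A',F[A'])$ solves (\ref{YM}) and therefore (\ref{AF}). By uniqueness it equals $(A,F)$ as long as both exist. The bounds for $A$ then give $T^*>T$.

In general, approximate $a_0$ in $H^{r+1}$ by $H^\infty$ functions and $(a_i,f_{0i})$ as in Lemma \ref{dense}, and define the remaining data by (\ref{comp}). They converge by the Sobolev multiplication law. The equations (\ref{YM}) pass to the limit, since $s>0$ and $s+r>0$.
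\end{proof}

\noindent{\bf Notation.} The space-time Fourier transform is $\widehat u(\zeta)$, where $\zeta=(\tau,\xi)$. We write $\Lambda$, $\Lambda_+$, $\Lambda_-$ for the symbols $\an\xi$, $\an{|\tau|+|\xi|}$, $\an{|\tau|-|\xi|}$ and for the corresponding multipliers, and $\|u\|_{H^{\sigma,b}}=\|\Lambda^\sigma\Lambda_-^bu\|_{L^2}$. We fix any $\epsilon>0$ which is small enough in terms of $n,s,r$, and set
$$(\theta,q)=(\tfrac14,2)\quad\text{if }n=3\,,\qquad(\theta,q)=(\tfrac12,\tfrac43)\quad\text{if }n\ge4\,.$$
In all dimensions we then have
\begin{equation}\label{theta}
s>\tfrac{n-1}2-\theta\ge\tfrac34\,,\qquad 3s-2r>\tfrac n2+\theta\,.
\end{equation}

The letters $\lambda,\mu,\nu,L$ stand for dyadic numbers $\ge1$. A function has frequency $\lambda$ if $\an\xi\sim\lambda$ on its Fourier support. The smooth Littlewood-Paley projections $P_\lambda$ have nonnegative symbols. For a product $P_{\lambda_0}(u_1u_2)$, where $u_j$ has frequency $\lambda_j$, we always put
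$$\mu=\min(\lambda_0,\lambda_1,\lambda_2)\,,\qquad\nu=\min(\lambda_1,\lambda_2)\,,\qquad\lambda=\max(\lambda_0,\lambda_1,\lambda_2)\,.$$
The two largest $\lambda_j$ are comparable. By $X\lessapprox Y$ we mean $X\lesssim\nu^{C\epsilon}Y$.

A bound is called \emph{summable} if it is $O(\lambda^{-\delta})$ with $\delta>0$ independent of $\epsilon$. It can then be summed over all frequencies, even after a loss of $\lambda^{C\epsilon}$. For a monomial in $\mu$ and $\lambda$ it suffices to test this at $\mu=1$ and $\mu=\lambda$. For the minimum of two monomials which agree at $\mu=\lambda^{1/2}$, one tests that value as well.

\section{Preliminaries}

Choose $0\le\chi\in C_c^\infty(\R^n)$ with $\sum_{k\in\mathbb Z^n}\chi(\xi-k)=1$. Let $P_{\mu,k}$ have the symbol $\chi(\xi/\mu-k)$, and put
$$\|f\|_{\mu,p}=\Big(\sum_k\|P_{\mu,k}f\|_{L^p_x}^2\Big)^\half\,,\qquad\|u\|_{L^m_t(\mu,p)}=\big\|\,\|u(t)\|_{\mu,p}\big\|_{L^m_t}\,.$$
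Then $\|f\|_{\mu,2}\sim\|f\|_{L^2}$, and $\|f\|_{\mu,p}\sim\|f\|_{L^p}$ if $f$ has frequency $\lesssim\mu$. Bernstein's inequality gives $\|f\|_{\mu,\tilde p}\lesssim\mu^{n/p-n/\tilde p}\|f\|_{\mu,p}$ for $p\le\tilde p$. If $f_j$ has frequency $\lambda_j$, $\mu=\min\lambda_j$ and $\sum1/p_j=1$, then
\begin{equation}\label{Holder}
\Big|\int\bar f_0f_1f_2\,dx\Big|\lesssim\|f_0\|_{\mu,p_0}\|f_1\|_{\mu,p_1}\|f_2\|_{\mu,p_2}\,.
\end{equation}
Indeed, the factor of lowest frequency meets $O(1)$ cubes, and the cubes of the other two factors determine each other up to $O(1)$ choices. So (\ref{Holder}) follows from H\"older and Cauchy-Schwarz.

The next estimate is that of Klainerman and Tataru \cite{KT}. Since we can afford a loss $\mu^\epsilon$, no endpoint theory is involved.

\begin{prop}\label{Str}
Let $p=\infty$ if $n=3$, and $6\le p\le\infty$ if $n\ge4$. If $u$ has frequency $\lambda\ge\mu$ and $\Lambda_-\lesssim L$ on its Fourier support, then
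$$\|u\|_{L^\infty_tL^2_x}\lesssim L^\half\|u\|_{L^2}\,,\qquad\|u\|_{L^2_t(\mu,p)}\lesssim\mu^{\frac n2-1-\frac np+\epsilon}\lambda^\half L^\half\|u\|_{L^2}\,.$$
\end{prop}
\begin{proof}
Localize $e^{\pm it|\nabla|}$ smoothly to frequency $\lambda$ and to a cube of side $\mu$. Its kernel is $O(\mu^n(1+\mu^2|t|/\lambda)^{-\frac{n-1}2})$. For $\mu\sim\lambda$ this is the usual dispersive estimate. For $\mu\ll\lambda$ it follows by stationary phase in the $n-1$ variables orthogonal to the centre of the cube, in which the Hessian of $|\xi|$ is definite and of size $\lambda^{-1}$. Interpolation with the $L^2$ bound gives the $L^{p'}\to L^p$ bound $\mu^{n-2n/p}(1+\mu^2|t|/\lambda)^{-1}$, because $\frac{n-1}2(1-\frac2p)\ge1$. Its integral over $|t|\le1$ is $O(\mu^{n-2-2n/p+2\epsilon}\lambda)$. By $TT^*$, Young's inequality and square summation over the cubes,
\begin{equation}\label{free}
\|1_{[m,m+1]}(t)\,e^{\pm it|\nabla|}f\|_{L^2_t(\mu,p)}\lesssim\mu^{\frac n2-1-\frac np+\epsilon}\lambda^\half\|f\|_{L^2}
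\end{equation}
for $m\in\mathbb Z$ and $f$ of frequency $\lambda$.

Now $u=\sum_\pm\int_{|h|\lesssim L}e^{ith}e^{\pm it|\nabla|}f^\pm_h\,dh$ with $\int\|f_h^\pm\|_{L^2}\,dh\lesssim L^\half\|u\|_{L^2}$. This proves the first claim, and the second one on each interval $[m,m+1]$. Apply the latter to $\psi(t-m)u$, where $\widehat\psi\in C_c^\infty$ and $|\psi|\ge1$ on $[0,1]$, and sum the squares over $m$.
\end{proof}

With $p=\infty$ for $n=3$ and $p=6$ for $n\ge4$ we define
$$\|u\|_{S_\lambda}=\|u\|_{L^\infty_tL^2_x}+\sup_{\mu\le\lambda}\frac{\|u\|_{L^2_t(\mu,p)}}{\mu^{\frac n2-1-\frac np+\epsilon}\lambda^\half}\,,\qquad\|u\|_{S^\sigma}=\sup_\lambda\lambda^\sigma\|P_\lambda u\|_{S_\lambda}\,.$$
Summing Proposition \ref{Str} over $L$ we obtain
\begin{equation}\label{emb}
H^{\sigma,\half+\epsilon}\subset S^\sigma\,.
\end{equation}

We turn to the solution spaces of \cite{P}.

\begin{Def}\label{spaces}
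Let $\|u\|_{\LL p}$ be the supremum of $\int|\widehat u|\,\widehat w\,d\zeta$ over all $w\in\mathcal S$ with $\widehat w\ge0$ and $\|w\|_{L^\infty_tL^{p'}_x}\le1$. Put
\begin{align*}
\|u\|_{F^s}&=\|\Lambda_+u\|_{H^{s-1,1-\theta+\epsilon}}+\|\Lambda_+^{\half+2\epsilon}\Lambda^{-\frac34+3\epsilon}\Lambda_-^\half u\|_{\LL{4n}}\,,\\
\|u\|_{G^r}&=\|\Lambda_+u\|_{H^{r-1,\half+\epsilon}}\,,
\end{align*}
where the $\LL{4n}$ term is omitted for $n=3$. The subscript $T$ denotes the space of restrictions to $[0,T]\times\R^n$.
\end{Def}

These norms are monotone in $|\widehat u|$, and the spaces are complete by Fatou's lemma. If $\widehat u\ge0$, then $\|u\|_{\LL p}\lesssim\|u\|_{L^1_tL^p_x}$. One may also test with $w\in L^2$ instead of $w\in\mathcal S$: multiply and convolve $w$ with Gaussians and use Fatou's lemma.

Let $(X,\sigma)$ be $(F^s,s)$ or $(G^r,r)$. Then $X\subset C^0(\R,H^\sigma)\cap C^1(\R,H^{\sigma-1})$. Source terms are measured by $\|g\|_{\widetilde X}=\|\Lambda_+^{-1}\Lambda_-^{\frac\epsilon2-1}g\|_X$. Since $\Lambda,\Lambda_-\le\Lambda_+$, we have
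\begin{equation}\label{source}
\|g\|_{\widetilde G^r}=\|g\|_{H^{r-1,-\half+\frac32\epsilon}}\,,\qquad\|g\|_{\widetilde F^s}\le\|g\|_{H^{s-1,-\theta+\frac32\epsilon}}+\|g\|_Z\,,
\end{equation}
where $\|g\|_Z=\|\Lambda^{-\frac54+6\epsilon}\Lambda_-^{-\frac{1+\epsilon}2}g\|_{\LL{4n}}$ occurs only for $n\ge4$.

\begin{lemma}\label{calL}
Let $n\ge4$. If $g$ has frequency $\lambda$ and $u$ has frequency $\mu$, then
\begin{align}
\label{La}\|g\|_{H^{0,-\frac{1+\epsilon}2}}&\lesssim\|g\|_{\LL2}\lesssim\|g\|_{L^1_tL^2_x}\,,\\
\label{Lb}\|g\|_Z&\lesssim\lambda^{\frac n2-2+7\epsilon}\|g\|_{\LL2}\,,\\
\label{Lc}\|uv\|_{\LL2}&\lesssim\mu^{\frac14}\|u\|_{\LL{4n}}\|v\|_{H^{0,\half+\epsilon}}\,.
\end{align}
\end{lemma}
\begin{proof}
The first part of (\ref{La}) is dual to $H^{0,\frac{1+\epsilon}2}\subset L^\infty_tL^2_x$. The second holds because $\|\widehat g\|_{L^2_\xi L^\infty_\tau}\lesssim\|g\|_{L^1_tL^2_x}$, and $\|\widehat w\|_{L^2_\xi L^1_\tau}\sim\|w(0)\|_{L^2}$ if $\widehat w\ge0$.

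For (\ref{Lb}) let $T_\pm$ be the multiplier $\an{\tau\mp|\xi|}^{-\frac{1+\epsilon}2}$, cut off smoothly to frequency $\lambda$. It is the convolution in time with $k(t)e^{\pm it|\nabla|}$, where the Bessel kernel $k$ is in $L^2$ and decays exponentially. By (\ref{free}) with $\mu=\lambda$ and Cauchy-Schwarz on unit intervals, $T_\pm:L^1_tL^2_x\to L^1_tL^{4n}_x$ has norm $O(\lambda^{\frac n2-\frac34+\epsilon})$. By duality the same is true of $T_\pm:L^\infty_tL^{(4n)'}_x\to L^\infty_tL^2_x$. Now test $g$ with $T_+w+T_-w$.

For (\ref{Lc}) we may assume $\widehat v\ge0$. Then $\int|\widehat{uv}|\,\widehat w\lesssim\int|\widehat u|\,\widehat{w_1}$ with $w_1=P_{\lesssim\mu}(\bar vw)$. Here $\widehat{w_1}\ge0$, and Bernstein's inequality gives $\|w_1\|_{L^\infty_tL^{(4n)'}_x}\lesssim\mu^{\frac14}\|v\|_{L^\infty_tL^2_x}\|w\|_{L^\infty_tL^2_x}$.
\end{proof}

For $g$ supported in $|t|\le2$ it follows that
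\begin{equation}\label{Lq}
\|g\|_{\widetilde X}\lesssim\|g\|_{L^q_tH^{\sigma-1}_x}\,.
\end{equation}
This is trivial for $n=3$. For $n\ge4$ the $H^{\sigma-1,b}$ norms in (\ref{source}) are bounded by Hausdorff-Young in $t$, since $\Lambda_-^{-\half+\frac32\epsilon}\in L^4_\tau$. The $Z$ norm is bounded by (\ref{La}), (\ref{Lb}) and $s>\frac n2-1$.

\begin{prop}\label{lin}
For $0<T\le1$ the solution of $\Box u=g$, $(u,\partial_tu)(0)=(u_0,u_1)$ satisfies
$$\|u\|_{X_T}\lesssim\|u_0\|_{H^\sigma}+\|u_1\|_{H^{\sigma-1}}+T^{\frac\epsilon8}\|g\|_{\widetilde X}\,.$$
\end{prop}
\begin{proof}
We have $\Lambda_+\Lambda_-\lesssim|\tau^2-|\xi|^2|+|\tau|+\an\xi$. So (\ref{Lq}) and the energy inequality give, for $v$ supported in $|t|\le2$,
\begin{equation}\label{cut}
\|v\|_X\lesssim\|(\Box v,\partial_tv,\Lambda v)\|_{L^2_tH^{\sigma-1}_x}\lesssim\|\Box v\|_{L^2_tH^{\sigma-1}_x}\,.
\end{equation}
Let $\varphi\in C_c^\infty(-2,2)$ equal $1$ on $[0,1]$. If $g=0$, apply (\ref{cut}) to $\varphi(t)u$.

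Now let the data vanish. Split $g=g_1+g_2$, where $g_1$ is the part with $\Lambda_->R:=2T^{-\frac14}$. Dividing $\widehat{g_1}$ by the symbol of $\Box$ gives a solution of $\Box v=g_1$ with $\|v\|_X\lesssim R^{-\frac\epsilon2}\|g\|_{\widetilde X}$. Its data obey the same bound and are removed by the case $g=0$.

By Cauchy-Schwarz in $\tau$ we have $K:=\|g_2\|_{L^\infty_tH^{\sigma-1}_x}\lesssim R\|g\|_{\widetilde X}$. The solution of $\Box v=g_2$ with zero data satisfies $\|\partial_tv(t)\|_{H^{\sigma-1}}\le K|t|$ and $\|v(t)\|_{H^{\sigma-1}}\le Kt^2$. Thus $\Box(\varphi(t/T)v)$ is $O(K)$ in $L^\infty_tH^{\sigma-1}_x$ and vanishes for $|t|>2T$. By (\ref{cut}), $\|v\|_{X_T}\lesssim T^\half R\|g\|_{\widetilde X}$.
\end{proof}

\section{Reformulation of the problem and null structure}

We write the system of \cite{Te} and \cite[chapter 4]{P} in a compact form. Define
\begin{align*}
A^{cf}_j&=-\Lambda^{-2}\partial_j\partial^kA_k\,,&A^{df}_j&=\Lambda^{-2}\partial^k(\partial_jA_k-\partial_kA_j)\,,\\
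\widetilde A_0&=A_0\,,&\widetilde A_j&=A_j+\Lambda^{-2}\partial_j\partial^\alpha A_\alpha\,,\\
V_0&=\partial^jA_j\,,\quad V_j=\partial_jA_0\,,&B_j&=\Lambda^{-2}\partial^k(F_{jk}-[A_j,A_k])\,,
\end{align*}
so that $A_j=A_j^{cf}+A_j^{df}+\Lambda^{-2}A_j$. In (\ref{eqA}), (\ref{eqF}) make three replacements, where $\phi$ is a component of $A$ or $F$.
\begin{itemize}
\item[(a)] In $[A^\alpha,\partial_\alpha\phi]$ and $[\partial_jA^\alpha,\partial_\alpha\phi]$ replace $A^\alpha$ by $\widetilde A^\alpha$.
\item[(b)] Replace $[\partial_tA^\alpha,\partial_\alpha\phi]$ by $[\partial_tA^j,\partial_j\phi]-[\partial_jA^j,\partial_t\phi]$.
\item[(c)] Replace $[A^\alpha,\partial_\beta A_\alpha]$ by the sum of
\begin{align*}
\Gamma^1_\beta&=-[A_0,V_\beta]+[\Lambda^{-2}\partial_j\partial_tA_0,\Lambda^{-2}\partial_j\partial_tV_\beta]\,,\\
\Gamma^2_\beta&=[A^{cf}_j,\partial_\beta A^{df}_j]+[A^{df}_j,\partial_\beta A^{cf}_j]\,,\\
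\Gamma^3_\beta&=[B_j,\partial_\beta B_j]\,,\\
\Gamma^4_\beta&=[\Lambda^{-2}A_j,\partial_\beta A_j]+[A^{cf}_j+A^{df}_j,\Lambda^{-2}\partial_\beta A_j]\,.
\end{align*}
\end{itemize}
We denote the resulting system by
\begin{equation}\label{AF}
\Box A=\mathcal M(A,F)\,,\qquad\Box F=\mathcal N(A,F)\,.
\end{equation}
If $\partial^\alpha A_\alpha=0$ and $F=F[A]$, then $\widetilde A=A$, $V_\beta=\partial_\beta A_0$, $A_j^{cf}=-\Lambda^{-2}\partial_j\partial_tA_0$ and $B=A^{df}$. In this case the replacements change nothing.

\begin{Def}
Let $z_j=(h_j,\tilde\tau_j,\tilde\xi_j)=\an{\xi_j}^{-1}(1,\tau_j,\xi_j)$. A null form $N$ is a bilinear multiplier whose symbol is a polynomial $p(z_1,z_2)$, of degree at most one in each of $\tilde\tau_1$ and $\tilde\tau_2$, such that $p(z,\pm z)=0$ for all $z=(0,\tilde\tau,\tilde\xi)$ with $|\tilde\tau|=|\tilde\xi|=1$.
\end{Def}

\begin{lemma}\label{structure}
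Entry by entry, $\mathcal M$ and $\mathcal N$ are finite sums of the schematic form
\begin{align*}
\mathcal M&=N(A,\Lambda A)+B\,\partial B+A^3\,,\\
\mathcal N&=N(A,\Lambda F)+N(\Lambda A,\Lambda A)+A^2(F+A^2)\,.
\end{align*}
\end{lemma}
\begin{proof}
No factor carries two time derivatives. Up to polynomial factors and the order of the arguments, the symbols are
\begin{align*}
\text{(a)}:&\quad\tilde\tau_2-(\tilde\xi_1\cdot\tilde\xi_2)\tilde\tau_1\,,\quad\tilde\xi_2-(\tilde\xi_1\cdot\tilde\xi_2)\tilde\xi_1\,,&\Gamma^1:&\quad1-(\tilde\xi_1\cdot\tilde\xi_2)\tilde\tau_1\tilde\tau_2\,,\\
\Gamma^2:&\quad|\tilde\xi_1|^2\tilde\xi_2-(\tilde\xi_1\cdot\tilde\xi_2)\tilde\xi_1\,,&\Gamma^4:&\quad h_1^2\,.
\end{align*}
The term $[\partial^\alpha A_\beta,\partial_\alpha A_\gamma]$ gives the Minkowski product of the two vectors $(\tilde\tau_j,\tilde\xi_j)$. The terms (b) and $[\partial_\beta A^\alpha,\partial_\gamma A_\alpha]$ give their $2\times2$ minors. All of these vanish at the required points.
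\end{proof}

With $I=[0,1]$ we shall prove\\
1. the null form estimates
\begin{align}
\label{N1}\|N(u,\Lambda v)\|_{\widetilde F^s}&\lesssim\|u\|_{F^s}\|v\|_{F^s}\,,\\
\label{N2}\|N(u,\Lambda v)\|_{\widetilde G^r}&\lesssim\|u\|_{F^s}\|v\|_{G^r}\,,\\
\label{N3}\|N(\Lambda u,\Lambda v)\|_{\widetilde G^r}&\lesssim\|u\|_{F^s}\|v\|_{F^s}\,,
\end{align}
2. the product estimates
\begin{align}
\label{P1}\|uv\|_{S^{r-j}}&\lesssim\|u\|_{S^s}\|v\|_{S^{s-j}}&&(j=0,1)\,,\\
\label{P2}\|uv\|_{L^q(I,H^{s-1})}&\lesssim\|u\|_{S^{r+1}}\|v\|_{S^r}\,,\\
\label{P3}\|uvw\|_{L^q(I,H^{\sigma-1})}&\lesssim\|u\|_{S^s}\|v\|_{S^s}\|w\|_{S^\sigma}&&(\sigma=r,s)\,.
\end{align}
All products are understood as sums of their Littlewood-Paley series, which converge by the proofs below. In particular they are local in time.

\begin{proof}[Proof of Theorem \ref{Thm}, assuming (\ref{N1})--(\ref{P3})]
Let $(A,F)\in F^s\times G^r$. By (\ref{emb}) and (\ref{P1}), both $F$ and $A^2$ lie in $S^r$, and their first derivatives lie in $S^{r-1}$. Hence $B\in S^{r+1}$ and $\partial B\in S^r$. After multiplication by $1_I(t)$, the terms $B\,\partial B$, $A^3$ and $A^2(F+A^2)$ are therefore controlled by (\ref{P2}), (\ref{P3}) and (\ref{Lq}). The other terms in Lemma \ref{structure} are controlled by (\ref{N1})--(\ref{N3}).

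By Proposition \ref{lin} the Cauchy problem becomes an equation $U=U_0+\Phi(U)$ in $F^s_T\times G^r_T$. Here $U_0$ is the free solution, and $\Phi$ is a sum of multilinear maps of degrees $2,3,4$ with norms $O(T^{\epsilon/8})$. On any given ball this is a contraction for small $T$. This yields a solution, and the implicit function theorem yields smooth dependence. Any two solutions lie in a common ball, so they agree on a short interval. As the norms are invariant under time translation, finitely many such steps cover $[0,T]$.
\end{proof}

It remains to describe null forms quantitatively. Let $u^\pm=\half(u\pm(i\Lambda)^{-1}\partial_tu)$. Given signs $\pm_1,\pm_2$ and $\zeta_0=\zeta_1+\zeta_2$, put
$$d_0=\an{|\tau_0|-|\xi_0|}\,,\qquad d_j=\an{\tau_j\mp_j|\xi_j|}\,,\qquad\omega_j=\pm_j\xi_j/|\xi_j|\qquad(j=1,2)\,,$$
and $d=\max(d_0,d_1,d_2)$. Define $\mathcal B$ by
$$\widehat{\mathcal B(u_1,u_2)}(\zeta_0)=\int\vartheta\,|\widehat{u_1}(\zeta_1)|\,|\widehat{u_2}(\zeta_2)|\,d\zeta_1\,,\qquad\vartheta=|\omega_1-\omega_2|+\an{\xi_1}^{-1}+\an{\xi_2}^{-1}\,.$$

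\begin{lemma}\label{angle}
The Fourier transform of $N(u,v)$ is dominated by a multiple of that of $\sum_{\pm_1,\pm_2}\mathcal B(u^{\pm_1},v^{\pm_2})$. Moreover, at the point $\zeta_j$,
\begin{equation}\label{halfwave}
|\widehat{u^{\pm_j}}|\lesssim\frac{\Lambda_+\Lambda_-}{\Lambda\,d_j}\,|\widehat u|\,,\qquad\Lambda_-\le d_j\le\Lambda_+\,.
\end{equation}
If $\an{\xi_j}\sim\lambda_j$, then
\begin{align}
\label{ang1}\vartheta^2&\lesssim\min(1,d/\nu)\,,\\
\label{ang2}\vartheta^2&\lesssim(\mu/\nu)\min(1,d/\nu)\qquad\text{if }\lambda_0\le\nu\text{ and }\pm_1\ne\pm_2\,.
\end{align}
\end{lemma}
\begin{proof}
We have $\widehat{u^\pm}=\half(1\pm\tilde\tau)\widehat u$. This gives (\ref{halfwave}), as $\an{\tau+|\xi|}\an{\tau-|\xi|}=\Lambda_+\Lambda_-$. Since $p$ is affine in each $\tilde\tau_j$, the form $N(u,v)$ is the sum of four multipliers acting on $(u^{\pm_1},v^{\pm_2})$, whose symbols are the values of $p$ at $\tilde\tau_j=\pm_j1$. At these points $z_j=\pm_j(0,1,\omega_j)+O(\an{\xi_j}^{-1})$. As $p$ is Lipschitz on bounded sets, $|p|\lesssim\vartheta$ there.

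For (\ref{ang1}) and (\ref{ang2}) we may assume $\nu\gg1$, and only $|\omega_1-\omega_2|$ matters. With $\tau_*=\pm_1|\xi_1|\pm_2|\xi_2|$ we have
$$|\xi_1||\xi_2||\omega_1-\omega_2|^2=\big|\tau_*^2-|\xi_0|^2\big|\,,\qquad\big||\tau_*|-|\xi_0|\big|\le3d\,.$$
The first quantity is thus $O(d\lambda)$, which is (\ref{ang1}). For opposite signs $|\tau_*|\le|\xi_0|$, so it is $O(\lambda_0\min(d,\lambda_0))$. This gives (\ref{ang2}).
\end{proof}

\section{Proof of the null form estimates}

Fix the signs and consider $W=P_{\lambda_0}\mathcal B(u_1,u_2)$, where $u_j$ has frequency $\lambda_j$ and $\widehat{u_j}\ge0$. As $\vartheta$ is symmetric, we number the factors so that $\lambda_1\le\lambda_2$. We divide the domain of integration into blocks $L_j\le d_j<2L_j$, $j=0,1,2$, and put $L=\max L_j$. A block is \emph{exceptional} if $\lambda_1\le\lambda_0$ and $L_1=L$, that is, if $u_1$ has both the lowest frequency and the largest modulation. All other blocks are \emph{regular}. Accordingly $W=W^{reg}+W^{exc}$.

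\begin{lemma}\label{block}
Let $u_0,u_1,u_2$ be localized to a block, with $\widehat{u_j}\ge0$ and $\|u_j\|_{L^2}=1$. Then
$$J:=\iint\vartheta\,\widehat{u_0}(\zeta_1+\zeta_2)\widehat{u_1}(\zeta_1)\widehat{u_2}(\zeta_2)\,d\zeta_1d\zeta_2\lessapprox\mu^{\frac{n-1}2}\nu^{-\half}(L_1L_2M)^\half\,,$$
where $M=\min(\nu,L_0)$ for a regular block and $M=\min(\mu,L_1,L_0\lambda/\mu)$ for an exceptional one.
\end{lemma}
\begin{proof}
Let $J_0$ be the integral without $\vartheta$, a constant multiple of $\int\bar u_0u_1u_2$. Apply (\ref{Holder}) and Proposition \ref{Str} with $u_i$ in $L^2_t(\mu,\infty)$, $u_j$ in $L^\infty_tL^2_x$ and the third factor in $L^2$. This gives
\begin{equation}\label{J0}
J_0\lessapprox\mu^{\frac n2-1}(\lambda_iL_iL_j)^\half\qquad\text{for all }i\ne j\,.
\end{equation}
On an exceptional block $\nu=\mu$. We use (\ref{ang1}) and take the better of $(i,j)=(1,2)$ and $(i,j)=(2,0)$:
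$$J\lessapprox\mu^{\frac n2-1}\min(L_1,\mu)^\half\min(L_1,L_0\lambda/\mu)^\half L_2^\half\le\mu^{\frac n2-1}(L_1L_2M)^\half\,.$$
On a regular block it suffices to prove
\begin{equation}\label{reg}
J\lessapprox\min(1,L/\nu)^\half\,\mu^{\frac{n-1}2}(L_0L_1L_2/L)^\half\,.
\end{equation}
Let $L_k=L$. If $\lambda_i\sim\mu$ for some $i\ne k$, then (\ref{reg}) follows from (\ref{ang1}) and (\ref{J0}), with $j$ the third index. Otherwise $\lambda_k$ is much smaller than the other two frequencies. Since the block is regular, this forces $k=0$ and $\mu=\lambda_0\ll\lambda_1\sim\lambda_2$. For opposite signs we use (\ref{ang2}) and (\ref{J0}) with $(i,j)=(1,2)$.

For equal signs the waves are transversal, and the standard Cauchy-Schwarz argument applies. As in (\ref{Holder}) we may confine $\xi_1$ to a cube of side $\mu$. Fix $\zeta_0$. Then $|\xi_1|+|\xi_0-\xi_1|$ lies in an interval of length $O(\max(L_1,L_2))$, and its derivative in the direction of the centre of the cube is at least $1$. For each $\xi_1$, the variable $\tau_1$ lies in an interval of length $O(\min(L_1,L_2))$. So $\zeta_1$ ranges over a set of measure $O(\mu^{n-1}L_1L_2)$. Hence $J_0\lesssim(\mu^{n-1}L_1L_2)^\half$, and (\ref{ang1}) gives (\ref{reg}).
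\end{proof}

Write $|u_j|_b=\|d_j^b\widehat{u_j}\|_{L^2}$.

\begin{Cor}
For $\kappa\in\{\frac14,\half\}$ we have
\begin{align}
\label{Wreg}\|W^{reg}\|_{H^{0,-\kappa+\frac32\epsilon}}&\lessapprox\mu^{\frac{n-1}2}\nu^{-\kappa}\,|u_1|_{\half+\epsilon}|u_2|_{\half+\epsilon}\,,\\
\label{Wexc}\|W^{exc}\|_{H^{0,-\kappa+\frac32\epsilon}}&\lessapprox\mu^{\frac n2-1}\min(\mu,\lambda/\mu)^\kappa\,|u_1|_{1-\kappa+\epsilon}|u_2|_{\half+\epsilon}\,.
\end{align}
\end{Cor}
\begin{proof}
In the two cases $M^\half$ is at most
$$\nu^{\half-\kappa+2\epsilon}L_0^{\kappa-2\epsilon}\qquad\text{and}\qquad L_1^{\half-\kappa}\mu^{2\epsilon}\big(L_0\min(\mu,\lambda/\mu)\big)^{\kappa-2\epsilon}\,,$$
respectively. After inserting the weights, the factor $L_0^{-\epsilon/2}(L_1L_2)^{-\epsilon}$ is left for the summation over the blocks.
\end{proof}

\begin{proof}[Proof of (\ref{N1})--(\ref{N3})]
Let $u,v$ have norm one. By Lemma \ref{angle} we have to estimate $W$, where $\widehat{u_1},\widehat{u_2}$ are the moduli of dyadic pieces of $\widehat{u^\pm},\widehat{v^\pm}$ in some order. Each operator $\Lambda$ is counted as a factor $\lambda_j$. By (\ref{halfwave}), pieces coming from $F^s$ and $G^r$ satisfy
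$$|u_j|_{1-\theta+\epsilon}\lesssim c_{\lambda_j}\lambda_j^{-s}\qquad\text{and}\qquad|u_j|_{\half+\epsilon}\lesssim c_{\lambda_j}\lambda_j^{-r}\,,$$
respectively, with $\sum c_\lambda^2\le1$. In (\ref{N1}) we may assume that $\Lambda$ falls on $u_2$, the factor of higher frequency.

{\bf A.} We begin with the wave-Sobolev norms in (\ref{source}).

1. \emph{The case $\lambda_0<\lambda_1$.} All blocks are regular and $\nu\sim\lambda$. Use (\ref{Wreg}), with $\kappa=\theta$ for (\ref{N1}) and with $\kappa=\half$ for (\ref{N2}) and (\ref{N3}). As $s<r+1$, we get the bounds
$$\mu^{s+\frac{n-3}2}\lambda^{1-2s-\theta}\qquad\text{and}\qquad\mu^{r+\frac{n-3}2}\lambda^{\frac32-2s}\,.$$
They are summable by (\ref{theta}) and $2s-r>\frac n2$.

In the remaining cases $\lambda_1=\mu=\nu$ and $\lambda_0\sim\lambda_2\sim\lambda$.

2. \emph{The factor $u_1$ carries a $\Lambda$.} Use (\ref{Wreg}) with $\kappa=\half$. Use (\ref{Wexc}) with $\kappa=\half$ for (\ref{N2}), where $u_1$ comes from $G^r$, and with $\kappa=\theta$ for (\ref{N3}). This gives the bounds
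$$\mu^{\frac{n-1}2-r}\lambda^{r-s-\half}\qquad\text{and}\qquad\mu^{\frac n2-s}\lambda^{r-s}\min(\mu,\lambda/\mu)^\theta\,.$$
The first is summable because $r<s$ and $s>\frac n2-1$. For the second, the tests at $\mu=1,\lambda^\half,\lambda$ are exactly the hypotheses $r<s$, $3s-2r>\frac n2+\theta$ and $2s-r>\frac n2$.

3. \emph{The factor $u_1$ carries no $\Lambda$.} This occurs in (\ref{N1}) and (\ref{N2}), and $u_1$ comes from $F^s$, say from $u$. Now the output has the same Sobolev index as $\Lambda v$. By almost orthogonality in $\lambda_2$ it suffices to find $\delta>0$ with
\begin{equation}\label{goal}
\|W\|_{H^{0,-\theta+\frac32\epsilon}}\lesssim\mu^{-\delta}|u_2|_{\half+\epsilon}\,.
\end{equation}
For $W^{reg}$, (\ref{Wreg}) gives the factor $\mu^{\frac{n-1}2-\theta-s+C\epsilon}$. For $W^{exc}$ and $n=3$, (\ref{Wexc}) gives $\mu^{\frac34-s+C\epsilon}$. Both suffice by (\ref{theta}).

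There remains $W^{exc}$ for $n\ge4$. On exceptional blocks $d_0\le d\sim d_1$. Since $\Lambda_+(\zeta_1)\lesssim\mu+d_1$, (\ref{ang1}) gives $\vartheta^2\lesssim d_1/\Lambda_+(\zeta_1)$. With (\ref{halfwave}) we obtain, at the point $\zeta_1$,
$$d_0^{2\epsilon}\,\vartheta\,\widehat{u_1}\lesssim\mu^{-1}\Lambda_+^{\half+2\epsilon}\Lambda_-^\half|\widehat{P_\mu u}|\,.$$
By the definition of $F^s$, the right side is the Fourier transform of a function of norm $O(\mu^{-\frac14-3\epsilon})$ in $\LL{4n}$. So (\ref{Lc}) gives
\begin{equation}\label{exc}
\|\Lambda_-^{2\epsilon}W^{exc}\|_{\LL2}\lesssim\mu^{-3\epsilon}|u_2|_{\half+\epsilon}\,,
\end{equation}
and (\ref{goal}) follows from (\ref{La}).

{\bf B.} To complete (\ref{N1}) for $n\ge4$ we show that $\lambda\|W\|_Z$ is summable. We omit factors $\lambda^{C\epsilon}$. By Proposition \ref{Str}, $\|u_j\|_{L^2_tL^p_x}\lesssim\lambda_j^{\frac{n-1}2-\frac np-s}$ for $p\ge6$.

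If $\lambda_0<\lambda_1$, we discard the null structure. By (\ref{La}), (\ref{Lb}) and H\"older,
$$\lambda\|W\|_Z\lesssim\lambda^{\frac n2-1}\|u_1\|_{L^2_tL^6_x}\|u_2\|_{L^2_tL^6_x}^\half\|u_2\|_{L^2_tL^2_x}^\half\lesssim\lambda^{n-\frac74-2s}\,,$$
which is summable because $s>\frac n2-\frac78$.

If $\lambda_1\le\lambda_0$, then $\lambda\|W^{exc}\|_Z\lesssim\lambda^{\frac n2-1-s}$ by (\ref{Lb}) and (\ref{exc}). On regular blocks $\vartheta\lesssim\mu^{-\half}(d_0^\half+d_2^\half)$. The factor $d_0^\half$ is absorbed by the weight in $Z$, and we estimate $u_1u_2$ in $L^1_tL^{4n}_x$. The term with $d_2^\half$ is estimated in $L^1_tL^2_x$, using (\ref{La}) and (\ref{Lb}). Thus
$$\lambda\|W^{reg}\|_Z\lesssim\mu^{-\half}\|u_1\|_{L^2_tL^\infty_x}\big(\lambda^{-\frac14}\|u_2\|_{L^2_tL^{4n}_x}+\lambda^{\frac n2-1}|u_2|_\half\big)\lesssim(\mu\lambda)^{\frac n2-1-s}\,.$$
Both bounds are summable.
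\end{proof}

\section{Proof of the product estimates}

\begin{lemma}\label{prod}
Let $w=P_{\lambda_0}(u_1u_2)$, where $u_j$ has frequency $\lambda_j$ and $\|u_j\|_{S_{\lambda_j}}\le1$. Then
\begin{align}
\label{w1}\|w\|_{L^2}&\lessapprox\mu^{\frac n2-1}\nu^\half\,,\\
\label{w2}\|w\|_{S_{\lambda_0}}&\lessapprox\mu^{\frac{n-1}2}\nu^\half\,,\\
\label{w3}\|w\|_{L^{4/3}_tL^2_x}&\lessapprox\mu^{\frac{n-3}2}\nu^\half\lambda^{\frac14}\qquad(n\ge4)\,.
\end{align}
\end{lemma}
\begin{proof}
Let $\lambda_1\le\lambda_2$. By (\ref{Holder}) the left sides of (\ref{w1}) and (\ref{w3}) are bounded by
$$\|u_1\|_{L^2_t(\mu,\infty)}\|u_2\|_{L^\infty_tL^2_x}\qquad\text{and}\qquad\|u_1\|_{L^2_t(\mu,6)}\|u_2\|_{L^4_t(\mu,3)}\,.$$
Since $\|u_2\|^2_{L^4_t(\mu,3)}\lesssim\|u_2\|_{L^\infty_tL^2_x}\|u_2\|_{L^2_t(\mu,6)}$ by H\"older, both estimates follow.

If $\lambda_0<\lambda_1$, Bernstein's inequality gives $\|w\|_{S_\mu}\lesssim\|w\|_{L^\infty_tL^2_x}+\mu^\half\|w\|_{L^2}$ and $\|w\|_{L^\infty_tL^2_x}\lesssim\mu^{\frac n2}$. So (\ref{w2}) follows from (\ref{w1}). If $\lambda_1\le\lambda_0$, then $u_1(t)$ is a superposition of characters $e^{ix\cdot\eta}$ of total mass $O(\mu^{\frac n2})$. A character shifts each frequency cube into $O(1)$ others, so it acts boundedly on every norm $\|\cdot\|_{\mu',p}$, uniformly in $\eta$ and $\mu'$. As $\lambda_0\sim\lambda_2$, we get $\|w\|_{S_{\lambda_0}}\lesssim\mu^{\frac n2}$, which is (\ref{w2}).
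\end{proof}

Multiply (\ref{w1}) and (\ref{w2}) by $\lambda_0^\sigma\lambda_1^{-s_1}\lambda_2^{-s_2}$ and test at $\mu=1$ and $\mu=\lambda$. For $s_1+s_2>\half$, $\sigma<\min(s_1,s_2)$ and small $\epsilon$ we obtain
\begin{align}
\label{law1}S^{s_1}\cdot S^{s_2}&\subset L^2_tH^\sigma_x&&\text{if }\sigma<s_1+s_2-\tfrac{n-1}2\,,\\
\label{law2}S^{s_1}\cdot S^{s_2}&\subset S^\sigma&&\text{if }\sigma<s_1+s_2-\tfrac n2\,.
\end{align}

\begin{proof}[Proof of (\ref{P1})]
This is (\ref{law2}), because $s>\frac34$, $r<s$ and $2s-r>\frac n2$.
\end{proof}

\begin{proof}[Proof of (\ref{P2})]
For $n=3$ this is (\ref{law1}), because $r>-\frac14$, $s<r+1$ and $2r-s>-1$. Let $n\ge4$. The dyadic pieces carry a weight of at most $\lambda_0^{s-1}\nu^{-r-1}\lambda^{-r}$, up to a constant. If $\lambda_0<\nu$, then (\ref{w3}) gives the bound $\lambda^{\frac n2-\frac{11}4+s-2r}$, which is summable by (\ref{auto}). Otherwise $\nu=\mu$. As $I$ is bounded, we may use the better of (\ref{w1}) and (\ref{w3}), and get
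$$\mu^{\frac n2-2-r}\lambda^{s-1-r}\min(\mu^\half,\lambda^{\frac14})\,.$$
The tests at $\mu=1,\lambda^\half,\lambda$ are exactly $s<r+1$, $3r-2s>\frac{n-7}2$ and (\ref{auto}).
\end{proof}

\begin{proof}[Proof of (\ref{P3})]
Put $(m,\rho)=(s-\frac14,0)$ if $n=3$ and $(m,\rho)=(s-\frac38,\frac14)$ if $n\ge4$. Then $\frac1q=\half+\rho$, and the lower bound for $s$ gives
$$\tfrac n2-1-\rho<m<2s-\tfrac{n-1}2\,.$$
By (\ref{law1}), $g=uv$ belongs to $L^2_tH^m_x$. Interpolating between $L^2_t$ and $L^\infty_t$ we have $\|P_{\lambda_2}w\|_{L^{1/\rho}_t(\mu,\infty)}\lesssim\mu^{\frac n2-2\rho+\epsilon}\lambda_2^{\rho-\sigma}\|w\|_{S^\sigma}$. So by (\ref{Holder}) the piece $P_{\lambda_0}(P_{\lambda_1}g\,P_{\lambda_2}w)$ contributes, up to $\mu^\epsilon$, the factor
$$\mu^{\frac n2-2\rho}\,\lambda_0^{\sigma-1}\lambda_1^{-m}\lambda_2^{\rho-\sigma}\,.$$
The total degree $\frac n2-1-\rho-m$ is negative. So is the sum of any two of the exponents $\sigma-1$, $-m$, $\rho-\sigma$. Hence the factor is summable.
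\end{proof}

This completes the proof of Theorem \ref{Thm}.

\section{Appendix: Approximation of constrained data}

For finite energy data in three dimensions this step goes back to \cite{KM}; see \cite[Remark 2]{ST}.

\begin{lemma}\label{dense}
Let $r>\frac n2-2$, and let $a_j\in H^{r+1}$, $e_j\in H^r$ satisfy $\partial^je_j+[a^j,e_j]=0$. Then $(a,e)$ is a limit in $H^{r+1}\times H^r$ of $H^\infty$ pairs satisfying the same equation.
\end{lemma}
\begin{proof}
Fix an invariant inner product on $\mathfrak g$ and put $\nabla_a=\nabla+[a,\cdot\,]$. The equation reads $\nabla_a^*e=0$. Let $E^\rho=|\nabla|^{-1}H^\rho$. As $n\ge3$, the low frequency part of $\phi\in E^\rho$ is bounded together with all its derivatives, and the rest lies in $H^{\rho+1}$. The Sobolev multiplication law therefore gives $\|[a,\phi]\|_{H^\rho}\lesssim\|a\|_{H^{r+1}}\|\phi\|_{E^\rho}$ for $|\rho|\le|r|$. The map $\phi\mapsto[a,\phi]$ is compact for $a\in C_c^\infty$, and hence for every $a$. So $\nabla_a^*\nabla_a:E^\rho\to(E^{-\rho})'$ is a compact perturbation of the isomorphism $-\Delta$.

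For $\rho=|r|$ it is injective. Indeed, an element of the kernel has $\nabla_a\phi=0$, so $|\phi|$ is constant, while $\phi\in L^{2n/(n-2)}$. Thus the operator is invertible for $\rho=|r|$, and by transposition for $\rho=-|r|$.

Choose $a^k\to a$ and $\tilde e^k\to e$ with $a^k,\tilde e^k\in C_c^\infty$. For large $k$ the operators $\nabla_{a^k}^*\nabla_{a^k}$ have uniformly bounded inverses. Hence $\phi^k=(\nabla_{a^k}^*\nabla_{a^k})^{-1}\nabla_{a^k}^*\tilde e^k$ tends to $0$ in $E^r$. The field $e^k=\tilde e^k-\nabla_{a^k}\phi^k$ satisfies $\nabla_{a^k}^*e^k=0$ and tends to $e$ in $H^r$. By elliptic regularity $\phi^k$ is smooth with $\Delta\phi^k\in C_c^\infty$, so $e^k\in H^\infty$.
\end{proof}

\end{document}
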